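\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{metatheorem}[theorem]{Meta-theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}\newcommand{\Prob}{\mathbb P}
\newcommand{\CC}{\mathcal C}\newcommand{\CG}{\mathcal G}
\newcommand{\CM}{\mathcal M}\newcommand{\CP}{\mathcal P}
\newcommand{\rp}{\mathrm p}\newcommand{\re}{\mathrm e}\newcommand{\rd}{\mathrm d}
\newcommand{\eps}{\varepsilon}\newcommand{\ind}[1]{\mathbf 1\{#1\}}
\newcommand{\zl}{\zeta_{\mathrm{long}}}\newcommand{\zs}{\zeta_{\mathrm{short}}}
\newcommand{\zll}{\zeta_{\mathrm{ll}}}\newcommand{\zhl}{\zeta_{\mathrm{hl}}}
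\newcommand{\zhh}{\zeta_{\mathrm{hh}}}
\newcommand{\Cone}{\CC_n^{(1)}}\newcommand{\Ctwo}{\CC_n^{(2)}}

\title[Exact speed of large deviations in KSRGs]{The exact speed of large deviations of the giant in supercritical kernel-based spatial random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the speed of the lower tail of the largest component, up to a constant factor, for every supercritical kernel-based spatial random graph on a Poisson process in dimension $d\ge2$. The result also holds for $d=1$ when the long-edge exponent is positive. The speed is $n^{\zeta_\star}(\log n)^\chi$ for an explicit $\chi$, which is not always an integer. The same function gives the decay of the cluster-size distribution, and its inverse gives the size of the second-largest component. For Poisson vertex sets with the standard kernels and profiles, this proves a conjecture of Jorritsma, Komj\'athy and Mitsche in a sharper form. It also removes the long-edge hypothesis from their law of large numbers and from their rate function for the upper tail.
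\end{abstract}

\maketitle

{\footnotesize Keywords: large deviations, giant component, cluster-size decay, random connection model, supercritical sharpness.

MSC Class: 05C80, 60K35.}

\section{Introduction}

In supercritical Bernoulli percolation on $\Z^d$, a box of volume $n$ is cut off from its surroundings with probability $\exp(-\Theta(n^{(d-1)/d}))$. The same expression describes the probability that the largest cluster in the box is too small \cite{Pis}, and the probability that the origin lies in a finite cluster with more than $n$ vertices \cite{GM,KZ}.

Long edges and high-degree vertices make isolation more expensive. Jorritsma, Komj\'athy and Mitsche \cite{JKM1,JKM2} studied this effect in kernel-based spatial random graphs (KSRGs). This class contains geometric inhomogeneous random graphs, the soft Poisson--Boolean model and the age-dependent random connection model. They introduced an exponent $\zeta_\star=\max(\zl,(d-1)/d)$, where $\zl\ge0$ measures the contribution of long edges. They conjectured that $\zeta_\star$ governs the lower tail of the largest component $\Cone$, the cluster-size decay and the second-largest component whenever $\zeta_\star>0$ \cite[Conjecture 1.5]{JKM1}. Their theorem on the lower tail \cite[Theorem 2.7]{JKM2} assumes $\zl>0$. It states that, for $\rho$ below the percolation probability,
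\begin{equation}\label{eq:old}
c\,n^{\zeta_\star}\le-\log\Prob\big(|\Cone|<\rho n\big)\le C\,n^{\zeta_\star}(\log n)^{\mathfrak m-1},
\end{equation}
where $\mathfrak m$ is the number of connection types that dominate simultaneously.

Three problems remain after these works. First, for $\zl=0$ they do not give a giant component at all. This case includes geometric inhomogeneous random graphs with finite-variance degrees and $\alpha\ge2$. Second, the two sides of \eqref{eq:old} differ on every phase boundary. Third, their bounds on non-giant components have non-matching exponents when $\zl<(d-1)/d$, and also for strongly assortative kernels. This leads to the question:
\begin{quote}\centering
\emph{Does the cost of isolating a box give the exact speed\\ in the whole supercritical phase?}
\end{quote}

\begin{metatheorem}[One speed for three quantities]
Consider a supercritical KSRG on a Poisson process with $\zeta_\star>0$. There is an explicit $\chi\ge0$ such that, with $s(n)=n^{\zeta_\star}(\log \re n)^{\chi}$,
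\[
-\log\Prob\big(|\Cone|<\rho n\big)\asymp s(n),\qquad-\log\Prob^0\big(k<|\CC(0)|<\infty\big)\asymp s(k),
\]
and $s(|\Ctwo|)\asymp\log n$ with high probability.
\end{metatheorem}

The condition $\zeta_\star>0$ is automatic for $d\ge2$. Usually $\chi=\mathfrak m-1$, so the right-hand side of \eqref{eq:old} is the true order. On one phase boundary, however, $\chi$ is fractional and \emph{neither} side of \eqref{eq:old} is sharp.

\smallskip\noindent\emph{Related work in the continuum.} Surface-order large deviations for random geometric graphs are due to Penrose and Pisztora \cite{PP}. For unmarked random connection models of bounded range, see \cite{KP,LLMS,Pen}. Dembin and Tassion \cite{DT} proved supercritical sharpness for the Poisson--Boolean model with unbounded radii. These models have either no marks or a threshold profile.

\smallskip\noindent\emph{Related work on graphs.} For long-range percolation on $\Z^d$, B\"aumler \cite{Bau} proved a truncation theorem and the existence of the giant. Surface-order cluster-size decay is known at high edge density \cite{JKM3}. Moreno Alonso and Komj\'athy \cite{MK1,MK2} work on graphs of polynomial growth, and reach the whole supercritical phase when $\alpha<2$. Diskin, Easo, Radhakrishnan, Sudakov and Tassion \cite{DERST} proved supercritical sharpness for Bernoulli percolation on all locally finite transitive graphs. Section~\ref{sec:road} says which ideas we take from earlier work.

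\section{Formal statements of model and main results}

\subsection{Kernel-based spatial random graphs}
We use the model of \cite[Assumption 2.2]{JKM2} with a Poisson vertex set.

\begin{definition}[KSRG]
Fix $d\ge1$, $\tau\in(2,\infty]$, $\alpha\in(1,\infty]$, $\sigma\ge0$, $p\in(0,1]$ and $\beta>0$. Let $\Prob(W\ge w)=w^{-(\tau-1)}$ for $w\ge1$, with $W\equiv1$ if $\tau=\infty$. The vertices $u=(x_u,w_u)$ form a Poisson point process (PPP) whose intensity $\nu$ is the product of Lebesgue measure on $\R^d$ and the law of $W$. Given the vertices, edges are present independently with probabilities
\begin{equation}\label{eq:p}
\rp(u,v)=\varphi\big(\beta\kappa(w_u,w_v)/\|x_u-x_v\|^d\big).
\end{equation}
Here $\varphi(y)=p(1\wedge y)^\alpha$ if $\alpha<\infty$, and $\varphi(y)=p\ind{y\ge1}$ if $\alpha=\infty$. The kernel is either $\kappa(w,w')=(w\vee w')(w\wedge w')^\sigma$ or $\kappa(w,w')=(w^{1/d}+w'^{1/d})^d$. In the latter case we set $\sigma=0$.
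\end{definition}

Let $\CG_n$ be the graph induced on the centered box $\Lambda_n$ of volume $n$, and let $\Cone,\Ctwo$ be its two largest components. Under $\Prob^x$ we add a vertex at $x$ with an independent mark. Its component is $\CC_n(x)$ in $\CG_n$ and $\CC(x)$ in the infinite graph. We put $\theta=\Prob^0(|\CC(0)|=\infty)$ and $\beta_c=\inf\{\beta:\theta>0\}$.

\subsection{Dominant connection types and the speed}
The four exponents of \cite{JKM1,JKM2} are
\[
\zs=\frac{d-1}d,\qquad\zll=2-\alpha,\qquad\zhl=\frac{\tau-1}\alpha-(\tau-2),\qquad\zhh=\frac{\sigma+2-\tau}{\sigma+1-(\tau-1)/\alpha}.
\]
Negative values play no role, so we set $\zhl=-\infty$ if $\tau=\infty$, and $\zhh=-\infty$ if $\tau>\sigma+2$. Let $\zl=\max(0,\zll,\zhl,\zhh)$ and $\zeta_\star=\max(\zs,\zl)<1$. Let $\mathfrak m$ be the number of the four exponents that equal $\zeta_\star$. Define
\begin{equation}\label{eq:s}
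s(n):=n^{\zeta_\star}(\log\re n)^\chi,\qquad
\chi:=\begin{cases}\mathfrak m-2+\sigma,&\text{if }\zll<\zhl=\zhh=\zeta_\star,\\ \mathfrak m-1,&\text{otherwise.}\end{cases}
\end{equation}

\begin{assumption}\label{ass}
The model is supercritical, that is, $\beta>\beta_c$, and $\zeta_\star>0$.
\end{assumption}

Under this assumption, the first case of \eqref{eq:s} forces $\sigma=(\tau-1)/\alpha\in(0,1)$.

\subsection{Lower tail of large deviations}

\begin{theorem}[Exact speed of the lower tail]\label{thm:lower}
Let Assumption~\ref{ass} hold. Then $|\Cone|/n\to\theta$ in probability. For each $\rho\in(0,\theta)$ there is $A>0$ such that for all large $n$,
\[
\exp(-As(n))\le\Prob\big(|\Cone|<\rho n\big)\le\exp(-s(n)/A).
\]
\end{theorem}

For example, $d=2$, $\alpha=3/2$, $\sigma=3/4$ and $\tau=17/8$ give the speed $n^{5/8}(\log n)^{3/4}$. This lies strictly between the two sides of \eqref{eq:old}.

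\subsection{Cluster-size decay and second-largest component}

\begin{theorem}[Non-giant components]\label{thm:small}
Let Assumption~\ref{ass} hold. There is $A>0$ such that for all large $k$,
\[
\exp(-As(k))\le\Prob^0\big(k<|\CC(0)|<\infty\big)\le\exp(-s(k)/A),
\]
and, with probability tending to one as $n\to\infty$,
\[
\frac1A\Big(\frac{\log n}{(\log\log n)^\chi}\Big)^{1/\zeta_\star}\le|\Ctwo|\le A\Big(\frac{\log n}{(\log\log n)^\chi}\Big)^{1/\zeta_\star}.
\]
\end{theorem}

Matching bounds were obtained in \cite{JKM1,JKM2} when $\zl>\zs$ and $\mathfrak m=1$, with the extra condition $\sigma\le\tau-1$ if $\zhh$ dominates.

\subsection{Upper tail and long-range percolation}
For $\rho\in(\theta,1)$, let $h_{\rm up}$ be the least integer $h\ge1$ with
\[
\E^0\big[(1-p)^{h|\CC(0)|};\,|\CC(0)|<\infty\big]\le1-\rho .
\]
Let $h_{\rm lo}$ be the least $h\geq1$ for which the inequality is strict. The two agree outside a discrete set of $\rho$.

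\begin{corollary}[Upper tail without long edges]\label{cor:upper}
Let Assumption~\ref{ass} hold with $\tau<\infty$, and let $\rho\in(\theta,1)$. There is $A>0$ such that for all large $n$,
\[
A^{-1}n^{-(\tau-2)h_{\rm lo}}\le\Prob\big(|\Cone|>\rho n\big)\le An^{-(\tau-2)h_{\rm up}}.
\]
\end{corollary}

The second inequality is part of \cite[Theorem 2.5]{JKM2}. In the supercritical phase, that theorem gives the first one only when $\zl>0$.

\begin{theorem}[Long-range percolation]\label{thm:lrp}
Let $d\ge2$ and $\alpha\in(1,\infty)$. Let $J$ be invariant under the symmetries of $\Z^d$, with $J(x)\asymp\|x\|^{-d\alpha}$ for $x\neq0$. Join $x,y\in\Z^d$ independently with probability $1-\re^{-\beta J(x-y)}$. For every $\beta>\beta_c$, the conclusions of Theorems~\ref{thm:lower} and~\ref{thm:small} hold with $\zeta_\star=\max(2-\alpha,(d-1)/d)$ and $\chi=\ind{\alpha=1+1/d}$.
\end{theorem}

We do not identify the constants in front of $s(n)$. We also do not treat marked models on $\Z^d$, or the case $d=1$ with $\zeta_\star=0$.

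\smallskip\noindent\textbf{Notation.} Assumption~\ref{ass} is in force from now on, and $t:=\tau-1$. The constants $c,C\in(0,\infty)$ may change from line to line, and ``whp'' means with probability tending to one. We write $B_r(x)$ for the Euclidean ball, $B_r=B_r(0)$, and $|\cdot|$ for cardinality or volume. For vertex sets, $X\sim Y$ means that an edge joins them, and $X\leftrightarrow Y$ that a path does. Every vertex is connected to itself.

\section{Roadmap of the paper}\label{sec:road}

\noindent\emph{Step 1. Existence of a giant (Section~\ref{sec:lln}).} For $\zl=0$ we use dynamic renormalization with seeds and sprinkling. This method is due to Grimmett and Marstrand \cite{GM}; see \cite{Bau,DT,Pen} for adaptations. The obstacle here is that a cluster might leave a ball only through very long edges. Lemma~\ref{lem:jump} excludes this by a deterministic inequality, valid for every finite vertex set and all marks.

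\smallskip\noindent\emph{Step 2. The lower tail (Section~\ref{sec:lower}).} We coarse-grain as in \cite{Pis,JKM2}, and arrange that the local giants form few enough groups for a union bound over all cuts. We then bound the probability that no edge crosses a given cut, using all marks and all length scales at once. This produces the logarithmic factors.

\smallskip\noindent\emph{Step 3. Non-giant components (Section~\ref{sec:small}).} A dyadic argument transfers the bound from cubes to arbitrary, possibly delocalized, sets. To pass from deterministic sets to clusters, we reveal the graph in two different orders. This last idea is due to Hutchcroft \cite{Hut}, and is also used in \cite[Section 2]{DERST}. We give a finite-volume Poisson version with a ghost field.

\smallskip\noindent\emph{Step 4. Lower bounds (Section~\ref{sec:iso}).} We follow the strategy of \cite{JKM1}, which isolates a box by deleting high-mark vertices. Our mark thresholds carry a logarithmic correction, which gives the fractional value of $\chi$.

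\section{Preliminaries}

We write $\Prob_\lambda$ and $\theta(\lambda)$ when the vertex intensity is $\lambda\nu$. By scaling space, this is the unit-intensity model with parameter $\lambda\beta$. So it is supercritical for $\lambda>\lambda_c:=\beta_c/\beta$, and $\lambda_c<1$. A \emph{layer of intensity $a$ on $U\subseteq\R^d$} is an independent PPP with intensity $a\nu$ on $U\times[1,\infty)$, with edges drawn according to \eqref{eq:p}. For a finite vertex set $X$, put
\[
\rp(X,y):=1-\prod_{u\in X}(1-\rp(u,y)),\qquad\mu_X(U):=\int_{U\times[1,\infty)}\rp(X,y)\,\nu(\rd y).
\]
With $b:=\max(1,\sigma)$, the kernel and the profile satisfy
\begin{equation}\label{eq:scale}
\kappa(v,zw)\le z^b\kappa(v,w)\quad(z\ge1),\qquad\varphi(xy)\le x^a\varphi(y)\quad(x\le1,\ y<1,\ a\le\alpha).
\end{equation}
We use Mecke's formula \cite{LP} and the following standard facts.

\smallskip\noindent(F1) \emph{Exploration.} Take a finite vertex set and a PPP with intensity $g\nu$ in a bounded region. Reveal neighbors generation by generation, and let $X$ be the final set. Given what was revealed, the remaining vertices form a PPP with intensity $(1-\rp(X,\cdot))g\nu$, and the edges among them are unrevealed. This follows by applying the thinning theorem once per generation.

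\smallskip\noindent(F2) \emph{Positive correlation.} Bounded functions that decrease when vertices or edges are added are positively correlated. To see this, apply Harris' inequality to the edges given the vertices, and then its Poisson version \cite[Theorem 20.4]{LP}.

\smallskip\noindent(F3) \emph{Local gluing.} Vertices within distance $r_0:=\beta^{1/d}$ are joined with probability $p$, whatever their marks. Let $U$ be a ball or cube with diameter in $[1,D]$, and let $u,v$ be vertices in $U$. With probability at least $c(D,a)>0$, a layer of intensity $a$ on $U$ contains a set $Y$ that is $r_0$-dense in $U$ and such that $Y\cup\{u,v\}$ is connected. Indeed, ask for one vertex within $r_0/8$ of each point of an $r_0/4$-net, and for all edges of length at most $r_0$ among these vertices and $u,v$.

\smallskip\noindent(F4) \emph{Ergodicity and uniqueness.} For $\lambda>\lambda_c$ the model is ergodic and has exactly one infinite component \cite[Claim B.2]{JKM2}; see also \cite{CL}. Let $N_{n,K}$ count the vertices in $\Lambda_n$ whose component in the infinite graph has at least $K$ vertices. Then $N_{n,K}/n\to\lambda\Prob^0_\lambda(|\CC(0)|\ge K)$ in $L^1$. Since $|\Cone|+|\Ctwo|\le2K+N_{n,K}$,
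\begin{equation}\label{eq:count}
\E_\lambda\Big[\big((|\Cone|+|\Ctwo|)/n-\lambda\theta(\lambda)\big)^+\Big]\longrightarrow0.
\end{equation}
Moreover, $\theta(\cdot)$ is left-continuous on $(\lambda_c,\infty)$ by the argument of \cite{BK}. In the monotone coupling, if $0\leftrightarrow\infty$ at intensity $\lambda$, then a finite path joins $0$ to the infinite component at a fixed intensity in $(\lambda_c,\lambda)$. Almost surely this path is already present at an intensity below $\lambda$.

\smallskip\noindent(F5) \emph{High-density site percolation} \cite[Theorem 1.1]{DP}. Let $d\ge2$ and $\eps>0$. There are $q<1$ and $c>0$ such that, for large $N$, site percolation with parameter $q$ on $\{1,\dots,N\}^d$ has a cluster of at least $(1-\eps)N^d$ sites with probability at least $1-\exp(-cN^{d-1})$.

\smallskip
Next we describe the contribution of a single length scale. Define
\[
f(m):=\begin{cases}s(m),&\text{if }\zl>\zs,\\ s(m)/\log(\re m),&\text{if }\zl=\zs,\\ m^{(\zl+\zs)/2},&\text{if }\zl<\zs.\end{cases}
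\]
In each case,
\begin{equation}\label{eq:sum}
\sum_{i\ge0:\,2^{di}\le n}(n/2^{di})^{\zs}f(2^{di})\asymp s(n).
\end{equation}
Put $\phi_m(w,w'):=\varphi(2^d\beta\kappa(w,w')/m)$, and let $W,W'$ be independent marks. The next lemma is a computation, carried out in Appendix~\ref{app}.

\begin{lemma}[Mark thresholds]\label{lem:marks}
For large $m$ there are non-decreasing thresholds $w_m\ge1$ such that:
\begin{enumerate}
\item[(i)] $m\Prob(W>w_m)\le Cf(m)$ and $2^d\beta\kappa(w_m,w_m)<m$;
\item[(ii)] $m^2\E[\phi_m(W,W');W,W'\le w_m]\le Cf(m)$ and $m\E[\phi_m(w_m,W);W\le w_m]\le C$.
\end{enumerate}
If $\zl\ge\zs$, there are also symmetric functions $g_m(w,w')\ge0$ with the following properties. They hold uniformly over sets $\CM$ of large numbers, any two of which differ by a factor at least $2$.
\begin{enumerate}
\item[(iii)] $m^2\E[g_m(W,W')]\ge cf(m)$;
\item[(iv)] $\sum_{m\in\CM}m\E[g_m(w,W)]\le C$ for every mark $w$;
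\item[(v)] $\sum_{m\in\CM}g_m(w_u,w_v)\ind{\|x_u-x_v\|\le2\sqrt d\,m^{1/d}}\le\rp(u,v)$ for all vertices $u,v$.
\end{enumerate}
\end{lemma}

\section{Existence of a giant}\label{sec:lln}

\begin{proposition}[Law of large numbers]\label{prop:lln}
For $\lambda>\lambda_c$, we have $|\Cone|/n\to\lambda\theta(\lambda)$ and $|\Ctwo|/n\to0$ in $\Prob_\lambda$-probability.
\end{proposition}

By \eqref{eq:count}, the first limit implies the second. If $\zl>0$, the first limit is \cite[Corollary 2.8]{JKM2} after scaling. In the rest of this section we therefore assume $\zl=0$. Then $d\ge2$ and $\tau\ge\sigma+2$, so that $b<t$. We write $A_L:=B_{4L}\setminus B_L$, and take $L$ to be an integer.

\subsection{Clusters do not jump over annuli}

\begin{lemma}[No jumping]\label{lem:jump}
There is $c>0$ such that, for all $L\ge1$ and all finite vertex sets $X$ located in $B_L$,
\[
\mu_X(A_L)\ge c\min\big(L^d,\mu_X(\R^d\setminus B_L)\big).
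\]
\end{lemma}

\begin{proof}
Put $y_u(w):=\beta\kappa(w_u,w)/(3L)^d$ and $q(w):=1-\prod_{u\in X}(1-\varphi(y_u(w)))$. Points of $B_{2L}\setminus B_L$ are within distance $3L$ of every vertex of $X$. Hence
\begin{equation}\label{eq:near}
\mu_X(A_L)\ge cL^d\,\E[q(W)]\ge cL^dq(1).
\end{equation}
We may thus assume $q(1)<p/2$. Then $y_u(1)<1$ for all $u\in X$, and $\sum_u\varphi(y_u(1))\le-\log(1-q(1))\le2q(1)$.

Fix $a\in(1,\min(\alpha,t/b))$. Let $\|x\|>4L$ and $z:=(\|x\|/4L)^d>1$. Then $\|x-x_u\|^d\ge z(3L)^d$ for all $u\in X$. By \eqref{eq:scale},
\[
\rp(X,(x,w))\le\begin{cases}q(wz^{-1/b}),&\text{if }w^b\ge z,\\ 2(w^b/z)^aq(1),&\text{if }w^b<z.\end{cases}
\]
The event $\{W^b\ge z\}$ has probability $z^{-t/b}\le z^{-a}$. If $\tau<\infty$, then conditionally on this event $Wz^{-1/b}$ has the law of $W$. Also $\E[W^{ab}]<\infty$. Therefore $\E[\rp(X,(x,W))]\le Cz^{-a}\E[q(W)]$. Since $a>1$, integration over $x$ and \eqref{eq:near} give
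\[
\mu_X(\R^d\setminus B_{4L})\le CL^d\,\E[q(W)]\le C\mu_X(A_L).\qedhere
\]
\end{proof}

Let $S_r$ be the set obtained by keeping each vertex in $B_r$ independently with probability $p$.

\begin{lemma}[Many potential neighbors]\label{lem:levy}
Let $\lambda>\lambda_c$. Let $S$ be either $S_r$ under $\Prob_\lambda$, or the vertex at the origin under $\Prob_\lambda^0$. Let $X_L$ be the set of vertices connected to $S$ inside $B_L$. Then $\mu_{X_L}(A_L)\to\infty$ almost surely on $\{S\leftrightarrow\infty\}$.
\end{lemma}

\begin{proof}
Let $\mathcal F_L$ be generated by $S$ and the graph in $B_L$. If $X_L$ has no neighbor outside $B_L$, then $S\nleftrightarrow\infty$. So, for large $L$,
\[
\exp\big(-\lambda\mu_{X_L}(\R^d\setminus B_L)\big)\le\Prob(S\nleftrightarrow\infty\mid\mathcal F_L).
\]
By L\'evy's zero--one law, the right-hand side tends to zero on $\{S\leftrightarrow\infty\}$. Now apply Lemma~\ref{lem:jump}.
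\end{proof}

For a unit vector $\mathbf v$, define the sector $A_L(\mathbf v):=\{x\in A_L:\langle x,\mathbf v\rangle\ge\frac{\sqrt3}2\|x\|\}$. Some number $N=N(d)$ of sectors cover $A_L$. Take $S=S_r$ and $h>0$. Rotation invariance and (F2) give
\[
\E_\lambda[\re^{-h\mu_{X_L}(A_L(\mathbf v))}]^N\le\E_\lambda[\re^{-h\mu_{X_L}(A_L)}].
\]
Hence, by Lemma~\ref{lem:levy},
\begin{equation}\label{eq:sector}
\limsup_{L\to\infty}\E_\lambda\big[\re^{-h\mu_{X_L}(A_L(\mathbf v))}\big]\le\Prob_\lambda(S_r\nleftrightarrow\infty)^{1/N}.
\end{equation}
The right-hand side does not depend on $h$. It tends to zero as $r\to\infty$, because an infinite component exists almost surely.

\subsection{From seed to seed}
Given $r\ge1$, a vertex set $X$ \emph{has a seed at $x$} if every point of $B_r(x)$ is within distance $r_0$ of $X$. In that case $\rp(X,y)\ge p$ for every $y$ located in $B_r(x)$.

\begin{lemma}[Growing a seed]\label{lem:seed}
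For $a,\eps>0$ and $r\ge1$ there is $\ell$ with the following property. Let $\mu_X(U)\ge\ell$, and add to $X$ a layer of intensity $2a$ on the $r$-neighborhood of $U$. With probability at least $1-\eps$, the set of vertices connected to $X$ has a seed at a point of $U$.
\end{lemma}

\begin{proof}
Tile $\R^d$ by cubes of side $3r$, and sort them into $2^d$ classes by the parities of their coordinates. In one class, $\sum_R\mu_X(U\cap R)\ge2^{-d}\ell$. Split the layer into two layers of intensity $a$. Since $\mu_X(R)\le(3r)^d$, the first contains a neighbor $y$ of $X$ in $U\cap R$ with probability at least $c\mu_X(U\cap R)$. By (F3), the second then attaches to $y$ a seed at $x_y$ with probability at least $c$. The trials in different cubes of the class use disjoint regions. So all of them fail with probability at most $\re^{-c\ell}$, where $c=c(a,r)>0$.
\end{proof}

\begin{lemma}[One step]\label{lem:step}
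Let $\lambda>\lambda_c$, $a\in(0,\lambda]$ and $\eps>0$. There is $r$ such that the following holds for all large $L$, all unit vectors $\mathbf v$, and all finite $X$ with a seed at some $x$. Let $\eta^X$ be a PPP on $B_L(x)$ with intensity $\lambda(1-\rp(X,\cdot))\nu$ and without edges to $X$. Add a layer of intensity $3a$ on $B_{5L}(x)$. With probability at least $1-\eps$, the set of vertices connected to $X$ has a seed at a point of $x+A_L(\mathbf v)$.
\end{lemma}

\begin{proof}
Take $x=0$. Choose $r$ with $\Prob_\lambda(S_r\nleftrightarrow\infty)^{a/(\lambda N)}<\eps/(2\re)$. Take $\ell$ from Lemma~\ref{lem:seed} for the error $\eps/2$, and put $h=1/\ell$.

For $\gamma\in\{a,\lambda\}$, let $\xi_\gamma$ be a PPP on $B_L$ with intensity $\gamma\rp(X,\cdot)\nu$. We realize $\xi_a$ as the neighbors of $X$ in one third of the added layer. Let $Y_\gamma$ be the set of vertices connected to $\xi_\gamma$ in the graph on $\eta^X\cup\xi_\gamma$. Let $\Gamma$ be an auxiliary layer of intensity $h$ on $A_L(\mathbf v)$, and let $Z$ be the set of vertices connected to $\Gamma$ in the graph on $\eta^X\cup\Gamma$. Then $Y_\gamma\sim\Gamma$ if and only if $\xi_\gamma\sim Z$. Consequently,
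\[
\pi(\gamma):=\E\big[\re^{-h\mu_{Y_\gamma}(A_L(\mathbf v))}\big]=\E\big[\re^{-\gamma T}\big],\qquad T:=\int_{B_L\times[1,\infty)}\rp(X,y)\rp(Z,y)\,\nu(\rd y).
\]
Jensen's inequality gives $\pi(a)\le\pi(\lambda)^{a/\lambda}$.

The union $\eta^X\cup\xi_\lambda$ is a PPP with intensity $\lambda\nu$ on $B_L$. Each of its vertices in $B_r$ belongs to $\xi_\lambda$ independently with probability at least $p$. So we can couple $Y_\lambda\supseteq X_L$, with $X_L$ as in \eqref{eq:sector}. It follows that $\pi(a)\le\eps/(2\re)$ for all large $L\geq r$, uniformly in $X$ and $\mathbf v$. By Markov's inequality, $\mu_{Y_a}(A_L(\mathbf v))\ge\ell$ with probability at least $1-\eps/2$. Apply Lemma~\ref{lem:seed} to $Y_a$ with the other two thirds of the layer.
\end{proof}

\subsection{The renormalization}

\begin{proof}[Proof of Proposition~\ref{prop:lln} when $\zl=0$]
Let $\lambda_c<\lambda<\lambda'$ and $\delta=(\lambda'-\lambda)/2$. We will show that
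\begin{equation}\label{eq:mean}
\liminf_{n\to\infty}\E_{\lambda'}\big[|\Cone|\big]/n\ge\lambda\theta(\lambda).
\end{equation}
Letting $\lambda\uparrow\lambda'$, left-continuity and \eqref{eq:count} then give $|\Cone|/n\to\lambda'\theta(\lambda')$ in $L^1$.

\smallskip\noindent\emph{Setup.} Fix $0<\eps<\theta(\lambda)/3$, and take $q$ from (F5). Put $N_d=(24d+1)^d$ and $a=\min(\lambda,\delta/(3N_d+2))$. Take $r$ from Lemma~\ref{lem:step} for the error $1-q$, and let $L\ge r\vee r_0$ be a large constant. The \emph{sites} are the points of the discrete cube
\[
\mathbb S_n:=\{z\in(L/d)\Z^d:B_{12L}(z)\subseteq\Lambda_n\}.
\]
Let $\eta$ and $\xi_*$ be layers on $\Lambda_n$ of intensities $\lambda$ and $2a$. For each site $z$, let $\xi_z$ be a layer of intensity $3a$ on $B_{12L}(z)$. No point lies in more than $N_d$ of these balls. So all layers together can be embedded in the model with intensity $\lambda+\delta$.

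\smallskip\noindent\emph{Start.} Add a vertex at a point $x$ of the cube of side $L/d$ centered at a site $z_0$. Reveal its component in the graph on $\eta$. Then enlarge this to its component $X$ in the graph on $\eta\cup\xi_*$. By Lemmas~\ref{lem:levy} and~\ref{lem:seed}, for $L$ large, $X$ has a seed within $6L$ of $z_0$ with probability at least $\theta(\lambda)-\eps$. In that case we call $z_0$ open and continue.

\smallskip\noindent\emph{Steps.} Pick an unexamined site $z$ that neighbors an open site. Replace $X$ by the set of vertices connected to it in the graph on $X\cup\eta\cup\xi_z$. Call $z$ open if $X$ now has a seed within $6L$ of $z$. Repeat as long as possible.

We claim that, given the past, $z$ is open with probability at least $q$. Before the step, $X$ has a seed at a point $y$ with $D:=\|z-y\|\le6.5L$. There is nothing to prove if $D\le6L$. Otherwise, put $\mathbf v=(z-y)/D$. By (F1), $\eta\setminus X$ is a PPP with intensity $\lambda(1-\rp(X,\cdot))\nu$. The layer $\xi_z$ is unused and covers $B_{5L}(y)$. So, with probability at least $q$, Lemma~\ref{lem:step} gives a seed at $y+v$ for some $v\in A_L(\mathbf v)$. This proves the claim, because
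\[
\|y+v-z\|^2\le D^2-\|v\|\big(\sqrt3D-\|v\|\big)\le\big(6.5^2-(6\sqrt3-4)\big)L^2<36L^2.
\]
By sequential coupling, the open sites dominate the cluster of $z_0$ in site percolation on $\mathbb S_n$ with parameter $q$.

Call a component \emph{wide} if it meets $B_{7L}(z)$ for at least two thirds of the sites $z$. We average over $z_0$, and use (F5) and Mecke's formula. At intensity $\lambda+\delta$, the expected number of vertices in wide components of $\CG_n$ is then at least $\lambda(\theta(\lambda)-\eps)(1-\eps-o(1))n$.

\smallskip\noindent\emph{Merging.} Any two wide components both meet $B_{7L}(z)$ for a third of the sites, and at least $cn$ of these balls are disjoint. By (F3), a final layer of intensity $\delta$ connects the two components with probability at least $1-\re^{-cn}$. The expected number of pairs of components is $O(n^2)$, so whp all wide components merge. Letting $\eps\downarrow0$ gives \eqref{eq:mean}.
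\end{proof}

\section{Lower tail of large deviations}\label{sec:lower}

We return to general parameters. Fix $\lambda_c<\lambda_1<\lambda_2\le1$ and $0<\eps\le2^{-d-2}$, and put $\theta_1=\lambda_1\theta(\lambda_1)$. Let $\eta_1\subseteq\eta_2$ be vertex sets with intensities $\lambda_1\nu$ and $\lambda_2\nu$, where $\eta_2\setminus\eta_1$ is a layer.

\begin{definition}[Good cubes]\label{def:good}
Let $M$ be a large constant. Tile $\R^d$ by cubic \emph{blocks} of volume $m_0\in[M,2^dM)$. For a block $\mathsf b$, let $D_{\mathsf b}$ be the largest component of the graph on $\eta_1$ in $\mathsf b$. The block is \emph{heavy} if $|D_{\mathsf b}|\ge(1-\eps)\theta_1m_0$. A component \emph{captures} $\mathsf b$ if $\mathsf b$ is heavy and the component contains $D_{\mathsf b}$.

Let $Q$ be a cube made of $2^{dj}$ blocks. It is \emph{good} if a component of the graph on $\eta_2$ in $Q$ captures at least a fraction $1-\eps$ of its blocks. It is \emph{pre-good} if a component of the graph on $\eta_1$ in $Q$ captures at least a fraction $1-\eps/10$. In either case the component is unique, and we call it the \emph{core}.
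\end{definition}

All estimates below are uniform in $m_0$. We can therefore always choose the tiling so that $\Lambda_n$ is such a cube.

\begin{proposition}[Cubes are good]\label{prop:good}
For $M$ large there is $c>0$ such that $\Prob(Q\text{ is not good})\le\exp(-cs(|Q|))$ for all sufficiently large cubes $Q$.
\end{proposition}

\subsection{When relying on short edges}

\begin{lemma}[Cubes are pre-good]\label{lem:pre}
For $M$ large, $\Prob(Q\text{ is not pre-good})\to0$ as $|Q|\to\infty$. If $d\ge2$, this probability is at most $\exp(-c|Q|^{\zs})$ for large $Q$.
\end{lemma}

\begin{proof}
Blocks are heavy independently. By Proposition~\ref{prop:lln}, the probability of being heavy tends to one as $M\to\infty$. Consider the vertices of $\eta_1$ in $Q$ that lie in a non-largest component of size at least $\theta_1M/2$. By (F4) and Proposition~\ref{prop:lln}, whp there are at most $\eps_M|Q|$ of them, where $\eps_M\to0$ as $M\to\infty$. Each heavy block that the largest component does not capture contains at least $\theta_1m_0/2$ of these vertices. This proves the first statement.

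Now let $\mathsf b,\mathsf b'$ share a face, and let $\mathsf b''$ be the translate of $\mathsf b$ centered at the center of that face. Each of $\mathsf b\cap\mathsf b''$ and $\mathsf b'\cap\mathsf b''$ contains a cube of volume $2^{-d}m_0$. Apply Proposition~\ref{prop:lln} in these five cubes. With probability tending to one as $M\to\infty$, the largest components of the two small cubes exceed the second-largest components of $\mathsf b,\mathsf b',\mathsf b''$ in size. Then $D_{\mathsf b}\leftrightarrow D_{\mathsf b'}$ inside $\mathsf b\cup\mathsf b'$.

Call $\mathsf b$ open if it is heavy and this connection occurs for all $2d$ neighbors. Open blocks form a field with a bounded range of dependence, whose density tends to one as $M\to\infty$. By \cite{LSS}, it dominates independent site percolation with any given parameter $q<1$ once $M$ is large. Now apply (F5) with $\eps/10$.
\end{proof}

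\subsection{When relying on long edges}
The next lemma is a Poisson version of Janson's inequality. Its proof follows the correlation argument of Boppana and Spencer \cite{BS}.

\begin{lemma}[No crossing edge]\label{lem:janson}
Let $\xi,\xi'$ be independent PPPs with finite intensities $\nu_1,\nu_2$. Let $0\le g\le\rp$ satisfy $\int g(u,v)\nu_2(\rd v)\le K$ for all $u$, and $\int g(u,v)\nu_1(\rd u)\le K$ for all $v$. Then
\[
\Prob(\xi\nsim\xi')\le\exp\Big(-\re^{-2K}\iint g\,\rd\nu_1\rd\nu_2\Big).
\]
\end{lemma}

\begin{proof}
For $y\in[0,1]$, let $\Pi_y=\prod_{u\in\xi,v\in\xi'}(1-yg(u,v))$ and $Z(y)=\E[\Pi_y]$. By Mecke's formula,
\[
-Z'(y)=\iint g(u,v)\,\E\Big[\Pi_y\prod_{v'\in\xi'}(1-yg(u,v'))\prod_{u'\in\xi}(1-yg(u',v))\Big]\nu_1(\rd u)\nu_2(\rd v).
\]
The three factors in the expectation are decreasing, and the last two each have mean at least $\re^{-K}$. So (F2) gives $-Z'(y)\ge\re^{-2K}Z(y)\iint g\,\rd\nu_1\rd\nu_2$. Integrate, and use $\Prob(\xi\nsim\xi')\le Z(1)$.
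\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:good}]
If $\zl<\zs$, Lemma~\ref{lem:pre} suffices. So assume $\zl\ge\zs$. Put $n=|Q|$, and let $\gamma>0$ be a small constant, chosen at the end.

\smallskip\noindent\emph{Cells and islands.} We partition $Q$ into equal cubes of blocks, called \emph{cells}. We declare some pre-good cells \emph{usable}, and group the usable cells into \emph{islands}. The cores within an island will be connected in the graph on $\eta_1$ in $Q$. We arrange that, outside an event of probability $\re^{-c(\gamma)s(n)}$ determined by this graph,
\begin{equation}\label{eq:islands}
\text{unusable cells have total volume at most }\eps n/10,\text{ and there are at most }\gamma s(n)\text{ islands.}
\end{equation}

If $\zl>\zs$, take between $2^{-d}\gamma s(n)$ and $\gamma s(n)$ cells. Every pre-good cell is usable and forms its own island. The cell volume tends to infinity, so Lemma~\ref{lem:pre} and a Chernoff bound give \eqref{eq:islands}.

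If $\zl=\zs$, then $d\ge2$, and we take cells of volume $m_1\asymp\sqrt n$. Consider also the translates of cells by half a side length along a coordinate axis, as far as they lie in $Q$. A cell is usable if it and all its translates are pre-good. Two pre-good cubes that overlap in half their volume capture a common block. So we may take as islands the face-connected components of usable cells.

The cells and their translates form $d+1$ families of disjoint cubes. Put $j=\lceil s(n)/m_1^{\zs}\rceil$. By Lemma~\ref{lem:pre}, a given family contains $j$ cubes that are not pre-good with probability at most $(n\exp(-cm_1^{\zs}))^j\le\re^{-cs(n)}$. We discard these events. Then there are at most $Cj$ unusable cells, and hence at most $Cj$ islands. Since $j=o(s(n))$ and $jm_1=o(n)$, we obtain \eqref{eq:islands}.

From now on we condition on the graph on $\eta_1$, outside the discarded events.

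\smallskip\noindent\emph{Cuts.} A \emph{cut} is a partition of the islands into two groups whose unions $A$ and $B$ each have volume at least $\eps n/2$. There are at most $2^{\gamma s(n)}$ cuts. Call a cut \emph{closed} if no core in $A$ is connected to a core in $B$ in the graph on $\eta_2$ in $Q$.

Suppose that $Q$ is not good. Group the usable cells into classes according to the component of this graph that contains their core. Each class has volume less than $(1-0.9\eps)n$, while the total volume is at least $(1-0.1\eps)n$. If some class has volume at least $\eps n/2$, take it as $A$. Otherwise add classes until their volume first reaches $\eps n/2$. Either way we get a closed cut. It thus suffices to show that
\begin{equation}\label{eq:cut}
\text{each cut is closed with probability at most }\re^{-c_1s(n)},\text{ with }c_1\text{ independent of }\gamma,
\end{equation}
and then to take $\gamma=c_1$. Fix a cut $(A,B)$.

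\smallskip\noindent\emph{The interface at all scales.} We construct a set $\CM$ of volumes of the form $2^{-di}n$, and sets $\CP_m$ for $m\in\CM$. The elements of $\CP_m$ are pairs $(R,R')$ of equal or face-adjacent cubes in the partition of $Q$ into cubes of volume $m$. They will satisfy
\begin{equation}\label{eq:pairs}
|A\cap R|\ge\eps m/4,\qquad|B\cap R'|\ge\eps m/4,\qquad\sum_{m\in\CM}|\CP_m|f(m)\ge cs(n).
\end{equation}
If $\zl>\zs$, take $\CM=\{n\}$ and $\CP_n=\{(Q,Q)\}$.

If $\zl=\zs$, let $\CM$ consist of all such volumes in $[n^{2/3},n]$. Fix $m\in\CM$. Let $\mathcal A$ be the set of cubes $R$ with $|A\cap R|\ge\eps m/4$, and define $\mathcal B$ likewise. Both sets have at least $\eps n/(4m)$ elements. At least half of any cube outside $\mathcal A\cup\mathcal B$ is unusable. So the number of such cubes is at most
\[
Cjm_1/m\le C(n/m)^{\zs}(m_1/m)^{1/d}(\log n)^\chi=o\big((n/m)^{\zs}\big).
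\]
If $|\mathcal A\cap\mathcal B|\ge\eps n/(8m)$, use the pairs $(R,R)$ with $R\in\mathcal A\cap\mathcal B$. Otherwise $\mathcal A$ and its complement both have at least $\eps n/(8m)$ elements. The edge-isoperimetric inequality in the grid \cite{BL} then gives $c(n/m)^{\zs}$ adjacent pairs with $R\in\mathcal A$ and $R'\notin\mathcal A$. By the last display, most of these have $R'\in\mathcal B$. In both cases $|\CP_m|f(m)\ge cs(n)/\log n$. Since $|\CM|\asymp\log n$, this proves \eqref{eq:pairs}.

\smallskip\noindent\emph{Sprinkling.} For each block $\mathsf b$ captured by the core of its usable cell, fix a vertex $v_{\mathsf b}\in D_{\mathsf b}$. Let $U_{\mathsf b}$ be the part of $\mathsf b$ within distance $r_0$ of $v_{\mathsf b}$. These sets fill at least a fraction $c(M)>0$ of each usable cell. Let $\xi$ consist of the vertices of $\eta_2\setminus\eta_1$ that lie in some $U_{\mathsf b}\subseteq A$ and are adjacent to $v_{\mathsf b}$. Define $\xi'$ in the same way for $B$. These are independent PPPs, with intensity $p(\lambda_2-\lambda_1)\nu$ on the respective unions of the sets $U_{\mathsf b}$. If the cut is closed, then $\xi\nsim\xi'$. Put
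\[
g(u,v):=\sum_{m\in\CM}\sum_{(R,R')\in\CP_m}\ind{x_u\in R,\,x_v\in R'}\,g_m(w_u,w_v).
\]
Lemma~\ref{lem:marks}(v) gives $g\le\rp$. Each cube has at most $2d+1$ partners, so (iv) bounds both marginal integrals of $g$ by a constant. By (iii) and \eqref{eq:pairs}, the total integral of $g$ is at least $cs(n)$. None of these constants depends on $\gamma$. Lemma~\ref{lem:janson} now gives \eqref{eq:cut}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}, except the lower bound]
The convergence is Proposition~\ref{prop:lln}. Take $\lambda_2=1$. By left-continuity, we can choose $\lambda_1$ and $\eps$ with $(1-\eps)^2\theta_1\ge\rho$. If $\Lambda_n$ is good, then $|\Cone|\ge\rho n$. Apply Proposition~\ref{prop:good}.
\end{proof}

\section{Non-giant components are small}\label{sec:small}

In this section all vertices lie in $\Lambda_n$. Each Poisson vertex is colored \emph{green} independently with probability $h\in(0,1)$, and added vertices are never green. A vertex set is \emph{$k$-spread} if it meets at least $k$ of the unit cubes $z+[0,1)^d$, $z\in\Z^d$.

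\subsection{Deterministic sets reach the giant}

\begin{lemma}[Spread sets]\label{lem:set}
Let $\lambda\in(\lambda_c,1)$. There is $c>0$ such that the following holds for all large $k$, all $n$ and all $h$. If a finite $k$-spread set $Y$ is added to $\CG_n$, then
\[
\Prob_\lambda(Y\nleftrightarrow\text{green})\le\re^{-cs(k)}+\re^{-chn}.
\]
\end{lemma}

\begin{proof}
Use Definition~\ref{def:good} with $\lambda_c<\lambda_1<\lambda_2<\lambda$ and $\eps=2^{-d-2}$. Let $M_*$ be a large constant. Subdivide $\Lambda_n$ dyadically down to \emph{tiles} of volume $m_*\in[M_*,2^dM_*)$. Let $S$ be the set of tiles that meet $Y$, and put $K=|S|\ge c(M_*)k$.

A dyadic cube of level $i\geq0$ consists of $N_i=2^{di}$ tiles. By Proposition~\ref{prop:good}, it fails to be good with probability at most $\re^{-2u_i}$, where $u_i:=c_0s(m_*N_i)$ and $c_0$ does not depend on $M_*$. Cubes of the same level are independent. Let $Z_i$ count the tiles of $S$ whose level-$i$ cube is not good. Since $\re^{u_iz/N_i}-1\le\re^{u_i}z/N_i$ for $0\le z\le N_i$, independence gives
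\[
\E\big[\exp(u_iZ_i/N_i)\big]\le\exp(K/N_i).
\]
Put $\gamma=\frac12\min(\zeta_\star,1-\zeta_\star)$ and $a=(1-2^{-d\gamma})/4$. For the levels with $N_i\le K$, set
\[
a_i:=aN_i^{-\gamma}+a(N_i/K)^\gamma,\qquad\text{so that}\quad\sum_ia_i\le\tfrac12.
\]
Choose $M_*$ so large that $aN_i^{-\gamma}u_i\ge1$ for all $i$. Then Markov's inequality gives
\[
\Prob(Z_i\ge a_iK)\le\exp\big(-(a_iu_i-1)K/N_i\big)\le\exp\big(-a(K/N_i)^{1-\gamma}u_i\big)\le\re^{-cs(K)}.
\]
The last step uses $s(K)/s(N_i)\le C(K/N_i)^{1-\gamma}$. For the levels with $N_i>K$, we use $\Prob(Z_i>0)\le K\re^{-2u_i}$. We sum over all levels. With probability at least $1-\re^{-cs(K)}$, at least $K/2$ tiles of $S$ are good and have only good ancestors, up to and including $\Lambda_n$.

Since $(1-\eps)2^{-d}>\eps$, the cores of a good cube and of a good parent capture a common block. So each of these $K/2$ tiles contains a vertex of the core of $\Lambda_n$, as well as a vertex of $Y$. By (F3), the remaining layer of intensity $\lambda-\lambda_2$ connects $Y$ to this core with probability at least $1-\re^{-cK}$. The core has at least $cn$ vertices, so it contains a green one with probability at least $1-\re^{-chn}$.
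\end{proof}

\subsection{From deterministic sets to clusters}

\begin{lemma}[Two orders of revealment]\label{lem:swap}
There are $c,\delta>0$ such that, for all large $k$, all $n$ and $h$, and all $x\in\Lambda_n$,
\[
\Prob^x\big(\CC_n(x)\text{ is $k$-spread and has no green vertex}\big)\le\big(\re^{-cs(k)}+\re^{-chn}\big)^\delta.
\]
\end{lemma}

\begin{proof}
Call the event $E$, and write $\CC=\CC_n(x)$. Fix $\lambda\in(\lambda_c,1)$. Split the Poisson vertices into layers $\eta$ and $\eta'$ of intensities $\lambda$ and $\delta=1-\lambda$. Let $X$ be the set of vertices connected to a green vertex in the graph on $\eta$ alone. Put
\[
\psi(y):=h+(1-h)\rp(X,y),\qquad T(Y):=\int_{\Lambda_n\times[1,\infty)}\rp(Y,y)\psi(y)\,\nu(\rd y).
\]

\smallskip\noindent\emph{Revealing $X$ first.} Condition on the colored graph on $\eta$. The vertices of $\eta'$ that are green or adjacent to $X$ form a PPP $\xi$ with intensity $\delta\psi\nu$, independent of the rest of $\eta'$. Let $\CC'$ be the component of $x$ after deleting $X\cup\xi$. Given $X$ and $\CC'$, the event $\{\CC'\nsim\xi\}$ has probability $\re^{-\delta T(\CC')}$. On $E$, this event occurs and $\CC=\CC'$. Hence
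\begin{equation}\label{eq:first}
\E^x\big[\mathbf 1_E\,\re^{\delta T(\CC)}\big]\le1.
\end{equation}

\smallskip\noindent\emph{Revealing $\CC$ first.} Condition on $\CC=Y$ and on its colors, and suppose that $E$ occurs. By (F1), $\eta\setminus Y$ is a PPP with intensity $\lambda(1-\rp(Y,\cdot))\nu$. The set $X$ consists of its vertices that are connected to green.

In the setting of Lemma~\ref{lem:set}, the non-neighbors of $Y$ have this same law, so they define a copy of $X$. The neighbors of $Y$ form an independent PPP with intensity $\lambda\rp(Y,\cdot)\nu$. There, $Y$ is connected to green exactly when one of its neighbors is green or adjacent to the copy of $X$; to see this, consider the last neighbor of $Y$ on a path. Therefore
\[
\E^x\big[\re^{-\lambda T(\CC)}\mid\CC=Y,E\big]=\Prob_\lambda(Y\nleftrightarrow\text{green})=:\pi_Y.
\]
By Jensen's inequality, $\E^x[\re^{\delta T(\CC)}\mid\CC=Y,E]\ge\pi_Y^{-\delta/\lambda}\ge\pi_Y^{-\delta}$. Insert this in \eqref{eq:first} and apply Lemma~\ref{lem:set}.
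\end{proof}

\begin{lemma}[Large clusters are spread]\label{lem:dense}
For all $n$, $k$ and $x\in\Lambda_n$,
\[
\Prob^x\big(|\CC_n(x)|\ge k,\ \CC_n(x)\text{ is not $(k/4)$-spread}\big)\le\re^{-ck}.
\]
\end{lemma}

\begin{proof}
We reveal unit cubes one at a time, starting with the cube of $x$. Let $X$ be the component of $x$ among the revealed vertices. Ask of the unrevealed cubes, in a fixed order, whether they contain a neighbor of $X$. Reveal the first one that does, update $X$, and repeat. Every revealed cube meets $\CC_n(x)$, and at the end $X=\CC_n(x)$.

Negative answers only thin the PPP in a cube. A Poisson variable conditioned to be positive is dominated by one plus an unconditioned copy. So, given the past, the number of vertices in each newly revealed cube is dominated by $1+\mathrm{Poi}(1)$. The probability in question is thus at most $\Prob(k/4+\mathrm{Poi}(k/4)\ge k)\le\re^{-ck}$.
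\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:small}]
Let $k$ be large, $n\ge A_0k$ and $h=\gamma s(k)/k\le1/2$. A cluster with fewer than $2k$ vertices has no green vertex with probability at least $(1-h)^{2k}\ge\re^{-4\gamma s(k)}$. By Lemmas~\ref{lem:swap} and~\ref{lem:dense},
\begin{equation}\label{eq:dyadic}
\Prob^x\big(k\le|\CC_n(x)|<2k\big)\le\re^{-ck}+\re^{4\gamma s(k)}\big(\re^{-cs(k/4)}+\re^{-c\gamma A_0s(k)}\big)^\delta\le\re^{-c_2s(k)},
\end{equation}
if we first choose $\gamma$ small and then $A_0$ large. Since $\CC_n(0)\uparrow\CC(0)$, the same bound holds for $\CC(0)$. Summing over $k,2k,4k,\dots$ gives the upper bound on the cluster-size decay.

By \eqref{eq:dyadic} and Mecke's formula, $\CG_n$ has a component with size in $[k,n/A_0]$ with probability at most $Cn\re^{-c_2s(k)}$. Choose $k$ with $c_2s(k)=2\log n$. By Proposition~\ref{prop:lln}, $|\Ctwo|\le n/A_0$ whp. So whp $|\Ctwo|<k\asymp(\log n/(\log\log n)^\chi)^{1/\zeta_\star}$.
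\end{proof}

\section{Lower bounds}\label{sec:iso}

Call a cube \emph{isolated} if no edge joins it to its complement in $\R^d$.

\begin{proposition}[Cost of isolation]\label{prop:iso}
Let $Q$ be a cube of large volume $n$. With probability at least $\re^{-C_0s(n)}$, it is isolated, has at most $2n$ vertices, and contains a component with at least $c_3n$ vertices. Here $C_0,c_3>0$ are constants.
\end{proposition}

\begin{proof}
Put $m_i=2^{di}$. Fix $i_0$ such that Lemma~\ref{lem:marks} applies for $m\ge m_{i_0}$. Let $I$ be minimal with $2^I\ge\operatorname{diam}Q$, so that $m_I\asymp n$. Set
\[
\omega_i:=w_{m_i}\quad(i_0\le i\le I),\qquad\omega_i:=\omega_Im_i/m_I\quad(i>I).
\]
For $x\in\R^d$, let $i(x)$ be the least $i\ge i_0$ with $\operatorname{dist}(x,\partial Q)\le2^i$. A vertex $(x,w)$ is \emph{high} if $w>\omega_{i(x)}$, and \emph{low} otherwise. The set $\{x:i(x)\le i\}$ has volume at most $C(n/m_i)^{\zs}m_i$ for $i\le I$, and at most $Cm_i$ for $i>I$.

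\smallskip\noindent\emph{High vertices.} There are none if $\tau=\infty$. Otherwise, Lemma~\ref{lem:marks}(i) and \eqref{eq:sum} give
\begin{equation}\label{eq:high}
\nu(\text{high})\le C\sum_{i=i_0}^I(n/m_i)^{\zs}f(m_i)+Cf(m_I)\sum_{i>I}(m_i/m_I)^{1-t}\le Cs(n).
\end{equation}

\smallskip\noindent\emph{Edges between low vertices.} We claim that the expected number of edges between low vertices $u$ in $Q$ and low vertices $v$ outside $Q$ is at most $Cs(n)$. Sort the pairs by the least $i\ge i_0$ with $\|x_u-x_v\|\le2^i$. Both endpoints are within $2^i$ of $\partial Q$, so both marks are at most $\omega_i$. The class $i=i_0$ contributes at most $Cn^{\zs}$. For $i>i_0$ we have $\rp(u,v)\le\phi_{m_i}(w_u,w_v)$. So, by Lemma~\ref{lem:marks}(ii), a class with $i_0<i\le I$ contributes at most $C(n/m_i)^{\zs}f(m_i)$.

For $i>I$, put $z=m_i/m_I$ and fix $a\in(1,\min(\alpha,t))$. Here $w_u\le\omega_I$ and $w_v\le z\omega_I$. The kernel grows at most linearly in its larger argument. Hence \eqref{eq:scale} and Lemma~\ref{lem:marks}(i) give
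\[
\phi_{m_i}(w_u,w_v)\le z^{-a}\big(1\vee(w_v/\omega_I)\big)^a\phi_{m_I}(w_u,w_v\wedge\omega_I).
\]
Also $\E[(W/\omega_I)^a;W>\omega_I]\le Cf(m_I)/m_I$. With the two bounds in Lemma~\ref{lem:marks}(ii), the integral over the marks is at most $Cz^{-a}f(m_I)/m_I^2$. The pairs of locations have volume at most $Czm_I^2$, so the class contributes at most $Cz^{1-a}f(m_I)$. Summing over $i$ and using \eqref{eq:sum} proves the claim.

\smallskip\noindent\emph{Conclusion.} Let $F$ be the event that $Q$ has no high vertex, and let $X$ be the set of vertices in $Q$. By \eqref{eq:high}, $\Prob(F)\ge\re^{-Cs(n)}$. Bound $\rp(X,v)$ by $1$ for high $v$, and by $\sum_{u\in X}\rp(u,v)$ for low $v$. This gives $\E[\mu_X(\R^d\setminus Q)\mid F]\le C_1s(n)$.

Let $Q_0$ be the concentric cube of volume $\gamma n$, where $\gamma\le2^{-d}$. On $Q_0$ we have $i(x)\ge I-C$. So the expected number of high vertices in $Q_0$ is at most $C\gamma s(n)$, with $C$ independent of $\gamma$. Only this part of $F$ affects the graph in $Q_0$. By the upper bound in Theorem~\ref{thm:lower},
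\[
\Prob\big(Q_0\text{ has no component of size at least }\theta\gamma n/2\mid F\big)\le\exp\big(C\gamma s(n)-cs(\gamma n)\big).
\]
Since $s(\gamma n)/s(n)\to\gamma^{\zeta_\star}$ and $\zeta_\star<1$, this tends to zero for a small fixed $\gamma$.

Thus, given $F$, with probability at least $1/2$ such a component exists, $|X|\le2n$, and $\mu_X(\R^d\setminus Q)\le4C_1s(n)$. Given the graph in $Q$, the cube is isolated with probability $\exp(-\mu_X(\R^d\setminus Q))$. The proposition follows.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorems~\ref{thm:lower} and~\ref{thm:small}]
\emph{Lower tail.} Partition $\Lambda_n$ into $K^d$ equal cubes, where $2K^{-d}<\rho$. For each cube, the event that it is isolated and has at most $2nK^{-d}$ vertices is decreasing. By (F2) and Proposition~\ref{prop:iso}, all these events occur with probability at least $\re^{-Cs(n)}$. In that case $|\Cone|<\rho n$.

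\smallskip\noindent\emph{Cluster-size decay.} Take $n=2k/c_3$. The expected number of vertices of $\Lambda_n$ in finite components of size above $k$ is $n\Prob^0(k<|\CC(0)|<\infty)$. By Proposition~\ref{prop:iso}, it is at least $\re^{-C_0s(n)}$. The bound follows.

\smallskip\noindent\emph{Second-largest component.} Fix $a\in(1,\min(\alpha,t))$. We have $\varphi(y)\le y^a$ and $\kappa(w,w')\le Cw^bw'$. So, for every $w\ge1$, the origin has an edge longer than $m^{1/d}$ with probability at most $\Prob(W>w)+Cw^{ab}m^{1-a}$. Taking for $w$ a small power of $m$, this is at most $Cm^{-c_4}$ for some $c_4\in(0,1)$.

Put $\gamma=c_4/8$, and define $v$ by $C_0s(v)=\gamma\log n$. Take $\lceil n^{2\gamma}\rceil$ disjoint cubes $R_j\subseteq\Lambda_n$ of volume $\sqrt n$, with concentric cubes $Q_j$ of volume $v$. Consider the event of Proposition~\ref{prop:iso} for $Q_j$, with isolation required only from $R_j\setminus Q_j$. These events are independent and have probability at least $n^{-\gamma}$, so whp one of them occurs. The probability that some $Q_j$ has an edge leaving $R_j$ is at most $Cn^{2\gamma}vn^{-c_4/2}\to0$. So whp $\CG_n$ has a component with size in $[c_3v,2v]$. By Proposition~\ref{prop:lln}, whp it is not the largest. Finally, $v\asymp(\log n/(\log\log n)^\chi)^{1/\zeta_\star}$.
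\end{proof}

\section{Upper tail and long-range percolation}

\begin{proof}[Proof of Corollary~\ref{cor:upper}]
Only the lower bound is needed. We insert Proposition~\ref{prop:lln} into the hub construction of \cite{JKM2}. Call a vertex in $\Lambda_n$ a \emph{hub} if its mark is at least $d^{d/2}n/\beta$. A hub is joined to each vertex of $\Lambda_n$ with probability $p$. There are exactly $h=h_{\rm lo}$ hubs with probability at least $cn^{-(\tau-2)h}$.

The graph on the non-hubs is independent of the hubs, and whp it equals $\CG_n$. So it has whp a component of size $(\theta+o(1))n$. For each fixed $\ell$, it also has whp $(\theta_\ell+o(1))n$ vertices in components of size $\ell$, where $\theta_\ell=\Prob^0(|\CC(0)|=\ell)$ \cite[Lemma 7.1]{JKM2}. Given $h$ hubs, whp all of them attach to the giant. Each component of size $\ell$ attaches to a hub independently with probability $1-(1-p)^{h\ell}$. Hence, for each fixed $K$, whp
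\[
|\Cone|/n\ge\theta+\sum_{\ell\le K}\theta_\ell\big(1-(1-p)^{h\ell}\big)-o(1).
\]
By the definition of $h_{\rm lo}$, this exceeds $\rho$ when $K$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lrp}]
We follow Sections~\ref{sec:lower}--\ref{sec:iso} with $\tau=\infty$. A layer is now an independent copy of the edge set, and the parameters $\beta$ of the layers add up. The density $\lambda\theta(\lambda)$ becomes $\theta(\beta)$. Fact (F4) holds by uniqueness \cite{AKN}, and (F3) is replaced by opening the edge $uv$. For these kernels and every $\beta>\beta_c$, the largest cluster of a box has whp density at least $\theta(\beta)-o(1)$ \cite[Remark 1.5 and Theorem 1.8]{Bau}. With \eqref{eq:count}, this gives Proposition~\ref{prop:lln}. Four further changes are needed.
\begin{enumerate}
\item In the sprinkling step of Proposition~\ref{prop:good}, use direct edges between the vertices $v_{\mathsf b}$. A cut is closed with probability at most $\exp(-c\sum J(v_{\mathsf b}-v_{\mathsf b'}))$, where the sum is over captured blocks $\mathsf b\subseteq A$ and $\mathsf b'\subseteq B$. By Lemma~\ref{lem:marks}(v) and \eqref{eq:pairs}, the sum is at least $c\sum_m|\CP_m|m^{2-\alpha}\ge cs(n)$.
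\item A set of $k$ sites is $k$-spread, so Lemma~\ref{lem:dense} is not needed. In Lemma~\ref{lem:set}, $Y$ is a set of sites, and only green sites outside $Y$ count. The proof is unchanged as long as $|Y|$ is at most half the guaranteed size $cn$ of the core. This covers \eqref{eq:dyadic}, where $|Y|<2k\le2n/A_0$.
\item In Lemma~\ref{lem:swap}, include $|\CC|<2n/A_0$ in the event $E$. Let $X$ be the set of sites connected to green in the first layer, and put $T(Y)=\sum_{y\in Y,\,z\in X}J(y-z)$. Let $\CC'$ be the component of $x$ after deleting $X$. Replace $\{\CC'\nsim\xi\}$ by the absence of second-layer edges between $\CC'$ and $X$. Both revealment identities then hold, with $\lambda$ and $\delta$ the parameters of the two layers. The final exponent is $\delta/\lambda$.
\item In Proposition~\ref{prop:iso} there are no high vertices. Isolation is independent of the graph in $Q$, and has probability $\exp(-\beta\sum_{x\in Q,\,y\notin Q}J(x-y))\ge\re^{-Cs(n)}$ by \eqref{eq:sum}.
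\end{enumerate}
The remaining steps are unchanged, with sums over sites in place of Mecke's formula.
\end{proof}

\appendix
\section{Postponed proof: mark thresholds}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:marks}]
\emph{The case $\alpha,\tau<\infty$.} Let $K(w):=\E[\kappa(W,W')^\alpha;W,W'\le w]$. In logarithmic coordinates,
\[
K(w)\asymp\iint_{0\le y\le x\le\log w}\re^{(\alpha-t)x+(\alpha\sigma-t)y}\,\rd x\,\rd y\asymp w^\Delta(\log w)^{j-1}\qquad(w\ge2).
\]
Here $\Delta$ is the maximum of $0$, $\alpha-t$ and $\alpha(1+\sigma)-2t$, which are the exponents at the three corners of the triangle, and $j$ is its multiplicity.

The increasing map $y\mapsto1-t(\alpha-1)/(t+y)$ sends the first two numbers to $\zll$ and $\zhl$. If $t\le1+\sigma$, it sends the third to $\zhh$. If $t>1+\sigma$, the third number is below the zero $t(\alpha-2)$ of the map. Hence
\[
\zl=\max\big(0,\,1-t(\alpha-1)/(t+\Delta)\big),
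\]
and if $\zl>0$, then $j$ is the number of the exponents $\zll,\zhl,\zhh$ that equal $\zl$. If $\zll$ is among them, then $t/(t+\Delta)=1$. If $j=2$ and $\zll$ is not among them, then $t=\alpha\sigma$ and $t/(t+\Delta)=t/\alpha=\sigma$. Comparing with \eqref{eq:s}, we find for $\zl\ge\zs$ that
\[
f(m)=m^{\zl}(\log\re m)^{(j-1)t/(t+\Delta)}.
\]
Put $w_m:=(m/f(m))^{1/t}$, so that $m\Prob(W>w_m)=f(m)$. If $\zl\ge\zs$, substitution gives $w_m^tK(w_m)\asymp m^{\alpha-1}$. If $\zl<\zs$, the exponent of $f$ exceeds $\zl$, and we get $w_m^tK(w_m)\le Cm^{\alpha-1}$. Equivalently,
\begin{equation}\label{eq:balance}
m^{2-\alpha}K(w_m)\le Cf(m),\qquad\text{with a matching lower bound if }\zl\ge\zs.
\end{equation}
This gives the first bound in (ii). Since $K(w)\ge cw^{-2t}\kappa(w,w)^\alpha$, it also gives $(\kappa(w_m,w_m)/m)^\alpha\le C/f(m)\to0$, which proves (i).

Let $H(w):=\E[\kappa(w,W)^\alpha;W\le w_m]$. Restricting one mark to $[w_m/2,w_m]$ shows that $K(w_m)\ge cw_m^{-t}H(w_m)$. So $m^{1-\alpha}H(w_m)\le C$, which completes (ii). Furthermore,
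\begin{equation}\label{eq:load}
H(w)\le C(w/w_m)^cH(w_m)\qquad(1\le w\le w_m).
\end{equation}
For $\sigma>0$, this follows from $\kappa(w,v)\le(w/w_m)^{\min(1,\sigma)}\kappa(w_m,v)$. For $\sigma=0$, it follows from $H(w)\le Cw_m^{\alpha-1}(w+\E[W])$ and $H(w_m)\ge cw_m^\alpha$.

Now let $\zl\ge\zs$, and put $g_m(w,w'):=c_0(\kappa(w,w')/m)^\alpha\ind{w,w'\le w_m}$. Then (iii) is the lower bound in \eqref{eq:balance}. Property (iv) follows from \eqref{eq:load}, since $w_m$ grows geometrically along $\CM$. By (i), the non-zero terms in (v) have $m\ge c\max(\kappa(w_u,w_v),\|x_u-x_v\|^d)$. Their sum is dominated by a geometric series, and is at most $Cc_0(1\wedge\kappa(w_u,w_v)\|x_u-x_v\|^{-d})^\alpha$. So (v) holds for $c_0$ small.

\smallskip\noindent\emph{The case $\tau=\infty$.} Take $w_m=1$. If $\alpha=\infty$, then $\phi_m(1,1)=0$ for large $m$ and $\zl<\zs$, so there is nothing more to prove. If $\alpha<\infty$, then $m^{2-\alpha}\le f(m)$, with equality when $\zl\ge\zs$. This gives (i) and (ii). The choice $g_m=c_0m^{-\alpha}$ satisfies (iii), and also (iv) and (v) by summing geometric series.

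\smallskip\noindent\emph{The case $\alpha=\infty$ and $\tau<\infty$.} Here $f(m)\ge m^{1-t/(1+\sigma)}$, with equality when $\zl\ge\zs$. Take $w_m=c_0m^{1/(1+\sigma)}$ with $c_0$ small. Then (i) holds, and the expectations in (ii) vanish. For $\zl\ge\zs$, choose $C_2$ with $\beta C_2^{1+\sigma}\ge(2\sqrt d)^d$, and put
\[
g_m(w,w'):=\frac{c_0}{f(m)}\,\ind{w,w'\in[C_2m^{1/(1+\sigma)},2C_2m^{1/(1+\sigma)}]}.
\]
A mark falls in this interval with probability of order $f(m)/m$, which gives (iii). Each mark lies in the interval for a bounded number of $m\in\CM$, which gives (iv). Finally, $\rp(u,v)=p$ whenever a term in (v) is non-zero, so (v) holds for $c_0$ small.
\end{proof}

\end{document}
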